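\documentclass{amsproc}

\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{tikz}

\newcommand{\R}{\mathbb{R}}
\newcommand{\tsts}{$2$-simplicial, $2$-simple}
\newcommand{\tstsfp}{\tsts\ $4$-polytope}
\DeclareMathOperator{\conv}{conv}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem \ref{thm:main}}
\newtheorem*{corollary*}{Corollary \ref{cor:ray}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Truncations of $4$-Polytopes and the Cone of Flag Vectors]
      {Truncations of $4$-Polytopes \\ and the Cone of Flag Vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  We give a short proof of the theorem of Paffenholz and Werner that
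  \tstsfp{s} with $g_2=0$ exist on $5$, $9$, $10$, $11$ and any number
  $k\ge13$ of vertices. The polytopes are obtained from pyramids over
  simple $3$-polytopes by cutting off simple vertices and passing to
  duals. No coordinates or computer calculations are needed.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}\label{sec:intro}

Which vectors count the faces, or the chains of faces, of a convex
polytope? Steinitz \cite{Steinitz} answered this question in
dimension~$3$. In dimension~$4$, Bayer \cite{Bayer} enclosed all flag
vectors in a polyhedral cone with seven extreme rays
$\ell_1,\dots,\ell_7$, and one would like to know which parts of this
cone are reached by polytopes. For the ray $\ell_1$ this was settled by
Paffenholz and Werner \cite{PW}. The purpose of this paper is to give a
simpler proof of their result (the terms are defined below).

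\begin{theorem*}
  If $k\in\{5,9,10,11\}$ or $k\ge13$, then some elementary \tstsfp\ has
  exactly $k$ vertices.
\end{theorem*}

\begin{corollary*}
  Every point of $\ell_1$ is a convex combination of flag vectors of
  $4$-polytopes.
\end{corollary*}

The proof in \cite{PW} develops an operation called pseudo-stacking and
follows the degrees of the edges through two sequences of five and four
such operations. Its induction starts from three polytopes $P_9$,
$P_{10}$, $P_{11}$, for which coordinates were found by computer.
Novik and Zheng \cite{NZ} later introduced the merge of two polytopes,
which are glued along a simplex facet and a simple vertex after a
projective transformation. Merging preserves $2$-simplicity and
$2$-simpliciality \cite[Thm.~4.6]{NZ}, and so offers a more conceptual
inductive step. To deduce the theorem from it one still has to keep
track of $g_2$, and to construct and verify building blocks on $9$, $10$
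and $11$ vertices.

Here a single statement about cutting off simple vertices,
Theorem~\ref{thm:cut}, supplies both the initial polytopes and the
inductive step. Each edge lies in three facets after every cut, and each
cut adds one facet and four ridges. All that has to be checked in an
application is that certain polygons are cut down to triangles.

Several ingredients have precedents. Vertex cuts that meet on the edges
of a polytope were used by Paffenholz and Ziegler \cite[Sec.~3.1]{PZ}
to obtain \tstsfp{s}. A single cut of our kind is polar to a special
case of pseudo-stacking. Our first construction generalises the remark
in \cite[Sec.~4.1]{PW} that $P_{11}$ arises from a pyramid over a
stacked octahedron, and our second one amounts to merging with a
hypersimplex in the sense of \cite{NZ}. The proof uses no result of
these papers, only basic facts on polytopes as found in \cite{Ziegler}.

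\subsection{General preliminaries}

Let $P$ be a $4$-polytope. We write $f_i$ for the number of its
$i$-dimensional faces, and $f_{02}$ for the number of pairs consisting
of a $2$-face and one of its vertices. The polytope is
\emph{$2$-simplicial} if all its $2$-faces are triangles, and
\emph{$2$-simple} if each edge lies in exactly three facets, or
equivalently in exactly three $2$-faces. Duality exchanges these two
properties. A vertex is \emph{simple} if it lies in exactly four
facets, or equivalently in exactly four edges. Under duality, simple
vertices correspond to facets that are tetrahedra.

\begin{definition}
  For a $4$-polytope $P$ put
  \[
    g_2(P)=f_{02}-3f_2+f_1-4f_0+10
    \qquad\text{and}\qquad
    \delta(P)=f_2-4f_3+10 .
  \]
  The polytope is \emph{elementary} if $g_2(P)=0$.
\end{definition}

\subsection{Flag vectors of $4$-polytopes}

For the polytopes we are looking for, $g_2$ can be read off from the
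numbers of facets and ridges.

\begin{lemma}\label{lem:count}
  A \tstsfp\ $P$ satisfies $f_1=f_2$, $f_0=f_3$ and $g_2(P)=\delta(P)$.
  Its dual is a \tstsfp\ with the same $f$-vector and the same value
  of~$g_2$.
\end{lemma}

\begin{proof}
  Counting incidences between edges and $2$-faces gives $3f_1=3f_2$.
  Euler's equation $f_0-f_1+f_2-f_3=0$ then gives $f_0=f_3$. Since
  $f_{02}=3f_2$, we get $g_2(P)=f_1-4f_0+10=\delta(P)$. The last claim
  follows because duality reverses the $f$-vector.
\end{proof}

The full flag vector of a $4$-polytope is an affine function of
$(f_0,f_1,f_2,f_3;f_{02})$, by the equations of Bayer and Billera
\cite{BB}. In these coordinates Bayer's ray is
\begin{equation}\label{eq:ray}
  \ell_1=\{(x,\,4x-10,\,4x-10,\,x;\,12x-30)\mid x\ge5\}.
\end{equation}
By Lemma~\ref{lem:count}, an elementary \tstsfp\ with $k$ vertices
gives the point with $x=k$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

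\section{General Construction}\label{sec:general}

We first describe the cuts and then determine the faces they produce.
Unlike in an ordinary truncation, a cutting hyperplane may pass through
neighbours of the vertex that it removes.

\subsection{Cutting off simple vertices}

Let $R\subset\R^4$ be a $4$-polytope and $W$ a set of simple vertices
of $R$. On every edge $e$ that meets $W$ choose a \emph{cut point}
$p_e\in e\setminus W$. It may be an endpoint of $e$, provided this
endpoint is not in $W$.

For $w\in W$, the cut points on the four edges at $w$ span a
tetrahedron $T_w$. Its affine hull is a hyperplane $H_w$ that misses
$w$. Let $H_w^+$ be the closed half-space bounded by $H_w$ that does
not contain $w$. We say that the interior points of $H_w^+$ lie
\emph{beneath} $H_w$.

\begin{definition}
  The \emph{truncation} of $R$ at $W$, with the given cut points, is
  \[
    P=R\cap\bigcap_{w\in W}H_w^+ .
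  \]
  The \emph{remainder} $G^\circ$ of a $2$-face $G$ of $R$ is the convex
  hull of the vertices of $G$ outside $W$ and the cut points of the
  edges of $G$.
\end{definition}

\subsection{Properties of the Construction}

As long as no $2$-face collapses, the effect of a truncation is easy
to describe.

\begin{theorem}\label{thm:cut}
  Suppose that $R$ is $2$-simple and that every remainder is
  $2$-dimensional. Then the truncation $P$ is a $2$-simple
  $4$-polytope with the following faces.
  \begin{enumerate}[\rm(1)]
  \item Its facets are the $|W|$ tetrahedra $T_w$ and the sets
    $F\cap P$, one for each facet $F$ of $R$.
  \item Its $2$-faces are the $4|W|$ triangles of these tetrahedra and
    the remainders $G^\circ$, one for each $2$-face $G$ of $R$.
  \end{enumerate}
  In particular $\delta(P)=\delta(R)$, and $P$ is $2$-simplicial if all
  remainders are triangles.
\end{theorem}

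\begin{proof}
  We use induction on $|W|$, the case $W=\emptyset$ being trivial. Fix
  $w\in W$, write $H=H_w$ and $T=T_w=\conv(p_1,\dots,p_4)$, and put
  $R'=R\cap H^+$.

  \emph{The part that is cut off.} Since $w$ is simple, $R$ lies in the
  simplicial cone spanned at $w$ by its four edges, and any two of
  these edges span a $2$-face. Let $G_{ij}$ be the $2$-face at $w$ that
  contains $p_i$ and $p_j$. Then $R\cap H=T$ and
  $G_{ij}\cap H=[p_i,p_j]$, and the points of $R$ that are not beneath
  $H$ form the simplex $\Sigma=\conv(w,p_1,\dots,p_4)$.

  A face of $R$ that is contained in $\Sigma$ is a face of $\Sigma$.
  Hence all vertices of $R$ outside $\{w,p_1,\dots,p_4\}$ lie beneath
  $H$. So $H^+$ contains all vertices except $w$ and all cut points,
  and therefore all remainders. As $G_{ij}^\circ$ is $2$-dimensional,
  $G_{ij}$ has a point beneath $H$. It also contains $w$, so
  \begin{equation}\label{eq:chord}
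    [p_i,p_j]\text{ meets the relative interior of }G_{ij}.
  \end{equation}
  It follows that every face of $R$ of dimension at least $2$ has a
  point beneath $H$. Otherwise it would be a face of $\Sigma$, so it
  would contain two points $p_i,p_j$, and by \eqref{eq:chord} it would
  contain $G_{ij}\not\subseteq\Sigma$.

  \emph{The faces after one cut.} As for any intersection of a polytope
  with a half-space, the faces of $R'$ are the faces of $R\cap H=T$ and
  the sets $F\cap H^+$, where $F$ is a face of $R$ with a point beneath
  $H$. Such a set has the same affine hull as $F$. Thus all facets and
  $2$-faces of $R$ survive in $R'$, and $T$ and its four triangles are
  added. An edge $e\cap H^+$ of $R'$ does not lie in $T$, so it lies
  just in the three facets that come from the facets of $R$ at $e$. By
  \eqref{eq:chord}, an edge $[p_i,p_j]$ lies just in $T$ and in the two
  facets that come from the facets of $R$ at $G_{ij}$. Hence $R'$ is
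  $2$-simple.

  \emph{The other cuts.} No $p_i$ belongs to $W$, so the vertices in
  $W'=W\setminus\{w\}$ lie beneath $H$. They are simple vertices of
  $R'$, their edges still contain the chosen cut points, and $P$ is the
  truncation of $R'$ at $W'$. Passing from a $2$-face $G$ to
  $G\cap H^+$ either changes nothing or, for $G=G_{ij}$, replaces $w$
  by $p_i,p_j$ in the set of vertices. So the remainder of $G\cap H^+$
  with respect to $W'$ is again $G^\circ$. The triangles of $T$ miss
  $W'$ and are their own remainders. Also $T\subseteq P$, since we have
  seen that each $H_{w'}^+$ contains all cut points. The claim now
  follows from the induction hypothesis for $R'$ and $W'$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Generating elementary $2$-simple and $2$-simplicial
  $4$-polytopes}\label{sec:generating}

We apply Theorem~\ref{thm:cut} in two ways. The first turns suitable
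$3$-polytopes into the $4$-polytopes we want, and the second enlarges
such a $4$-polytope by five vertices.

\subsection{The first construction}

The input is a simple $3$-polytope in which some vertices have been
selected.

\begin{definition}
  A \emph{marked polytope} is a simple $3$-polytope together with a set
  of pairwise non-adjacent \emph{marked} vertices, such that each facet
  has exactly three unmarked vertices.
\end{definition}

\begin{proposition}\label{prop:pyramid}
  If there is a marked polytope with $n$ vertices, then there is an
  elementary \tstsfp\ with $n+1$ vertices that has a tetrahedron as a
  facet.
\end{proposition}

\begin{proof}
  Let $Q$ be the marked polytope, $W$ its set of marked vertices and
  $m$ its number of facets. Being simple, $Q$ has $3m-6$ edges. Each
  facet has three unmarked vertices and each vertex lies in three
  facets, so there are $m$ unmarked vertices and $n=m+|W|$.

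  Let $R$ be the pyramid over $Q$ with apex $z$. It is $2$-simple, all
  vertices of $Q$ are simple in $R$, and
  \[
    \delta(R)=\bigl(m+(3m-6)\bigr)-4(m+1)+10=0 .
  \]
  Truncate $R$ at $W$. On an edge of $Q$ that meets $W$, take the
  unmarked endpoint as cut point. On an edge $[w,z]$ with $w\in W$,
  take the midpoint. The remainder of a facet of $Q$ is the triangle
  spanned by its unmarked vertices. Any other $2$-face of $R$ is a
  triangle $\conv(x,y,z)$ with at most one marked vertex. If $x$ is
  marked, its remainder is the triangle $\conv(\frac{x+z}2,y,z)$, and
  if no vertex is marked, it is its own remainder.

  By Theorem~\ref{thm:cut} the truncation $P$ is a \tstsfp\ with
  $\delta(P)=0$ and with $m+1+|W|=n+1$ facets. By Lemma~\ref{lem:count}
  it is elementary and has $n+1$ vertices. If $W\ne\emptyset$, it has a
  facet $T_w$. If $W=\emptyset$, its facets other than $Q$ are pyramids
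  over triangles.
\end{proof}

\subsection{A second construction}

This construction needs a simple vertex and leaves a tetrahedron
behind. Dualising beforehand makes it repeatable.

\begin{proposition}\label{prop:five}
  If there is an elementary \tstsfp\ with $k$ vertices that has a
  tetrahedron as a facet, then there is also one with $k+5$ vertices
  that has a tetrahedron as a facet.
\end{proposition}

\begin{proof}
  Let $R$ be the dual of the given polytope. By Lemma~\ref{lem:count}
  it is a \tstsfp\ with $k$ facets and $\delta(R)=0$. It has a simple
  vertex $v$, with neighbours $v_1,\dots,v_4$, say.

  First truncate $R$ at $\{v\}$, using the midpoints $u_i$ of the edges
  $[v,v_i]$. By Theorem~\ref{thm:cut} this gives a $2$-simple polytope
  with the new facet $T=\conv(u_1,\dots,u_4)$. The six triangles at $v$
  have become quadrilaterals $u_iv_iv_ju_j$, and all other $2$-faces
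  are triangles. Each $u_i$ is a simple vertex, as it lies just in $T$
  and in the three facets that come from those at $[v,v_i]$.

  Now truncate at $\{u_1,\dots,u_4\}$. On $[u_i,v_i]$ take the cut
  point $v_i$, and on $[u_i,u_j]$ take the midpoint $m_{ij}$. The
  remainder of the quadrilateral $u_iv_iv_ju_j$ is the triangle
  $v_iv_jm_{ij}$, and that of a triangle $u_iu_ju_l$ of $T$ is the
  triangle $m_{ij}m_{jl}m_{il}$. No other $2$-face contains any $u_i$.
  By Theorem~\ref{thm:cut} the result is a \tstsfp\ with $\delta=0$ and
  $k+1+4$ facets, among them the tetrahedra $T_{u_i}$. By
  Lemma~\ref{lem:count} it is elementary and has $k+5$ vertices.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Examples and Results}\label{sec:results}

It remains to find a starting polytope in each residue class
modulo~$5$. By Proposition~\ref{prop:pyramid} this is a task in
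dimension~$3$.

\subsection{Examples}

In this subsection, truncating a vertex or an edge of a simple
$3$-polytope has its ordinary meaning: we cut by a plane that strictly
separates this face from all other vertices. The result is again
simple.

\begin{lemma}\label{lem:marked}
  There are marked polytopes with $10$ vertices, and with $4j$ vertices
  for every $j\ge1$.
\end{lemma}

\begin{proof}
  For $10$ vertices, truncate one vertex of a cube and mark its three
  former neighbours. The facets are three pentagons with two marked
  vertices each, three quadrilaterals with one each, and a triangle
  with none.

  For the second claim, call a path $a\,u\,v\,c$ on four unmarked
  vertices a \emph{zigzag} if $a\,u\,v$ and $u\,v\,c$ lie in different
  facets. The tetrahedron, with no vertex marked, is a marked polytope
  with a zigzag. We show that any marked polytope with a zigzag yields
  another one with four more vertices.

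  Let $b$ and $d$ be the third neighbours of $u$ and $v$, respectively.
  (In the tetrahedron, $b=c$ and $d=a$; this does not affect the
  argument.) Truncate $u$, and then truncate what is left of the edge
  $[u,v]$. This replaces $u$ and $v$ by six vertices $a',b',c',d',s,t$,
  as in Figure~\ref{fig:step}. The boundaries of the four facets at $u$
  or $v$ change by
  \begin{align*}
    a\,u\,b&\;\longrightarrow\; a\,a'\,b'\,b, &
    a\,u\,v\,d&\;\longrightarrow\; a\,a'\,s\,d'\,d,\\
    d\,v\,c&\;\longrightarrow\; d\,d'\,c'\,c, &
    b\,u\,v\,c&\;\longrightarrow\; b\,b'\,t\,c'\,c,
  \end{align*}
  and there are two new facets $a'\,b'\,t\,s$ and $s\,t\,c'\,d'$.

  Keep the old marks, and mark $a'$ and $c'$. Their neighbours $a,b',s$
  and $c,d',t$ are unmarked, so the marked vertices remain pairwise
  non-adjacent. Each of the four changed facets gains as many unmarked
  vertices as it loses, and each new facet has three. Finally,
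  $b'\,t\,s\,d'$ is a zigzag.
\end{proof}

\begin{figure}[ht]
  \centering
  \begin{tikzpicture}[
      un/.style={circle,draw,fill=white,inner sep=1.6pt},
      mk/.style={circle,draw,fill=black,inner sep=1.6pt}]
    \begin{scope}
      \draw (-1.5,-1)--(-.6,0) (.6,0)--(1.5,1);
      \draw[line width=1.6pt] (-1.5,1)--(-.6,0)--(.6,0)--(1.5,-1);
      \node[un,label=left:{$a$}]  at (-1.5,1) {};
      \node[un,label=left:{$u$}]  at (-.6,0)  {};
      \node[un,label=right:{$v$}] at (.6,0)   {};
      \node[un,label=right:{$c$}] at (1.5,-1) {};
      \node[left]  at (-1.5,-1) {$b$};
      \node[right] at (1.5,1)   {$d$};
    \end{scope}
    \draw[->] (2.3,0)--(3.2,0);
    \begin{scope}[xshift=5.8cm]
      \draw (-1.9,1)--(-1.1,.5)--(-1.1,-.5)--(-1.9,-1);
      \draw (1.9,1)--(1.1,.5)--(1.1,-.5)--(1.9,-1);
      \draw (-1.1,.5)--(0,.5) (0,-.5)--(1.1,-.5);
      \draw[line width=1.6pt] (-1.1,-.5)--(0,-.5)--(0,.5)--(1.1,.5);
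      \node[un,label=left:{$a$}]   at (-1.9,1)   {};
      \node[mk,label=above:{$a'$}] at (-1.1,.5)  {};
      \node[un,label=below:{$b'$}] at (-1.1,-.5) {};
      \node[un,label=above:{$s$}]  at (0,.5)     {};
      \node[un,label=below:{$t$}]  at (0,-.5)    {};
      \node[un,label=above:{$d'$}] at (1.1,.5)   {};
      \node[mk,label=below:{$c'$}] at (1.1,-.5)  {};
      \node[un,label=right:{$c$}]  at (1.9,-1)   {};
      \node[left]  at (-1.9,-1) {$b$};
      \node[right] at (1.9,1)   {$d$};
    \end{scope}
  \end{tikzpicture}
  \caption{Adding four vertices to a marked polytope. Black vertices
    are marked, white ones are unmarked, and $b$ and $d$ may be either.
    The zigzags are drawn in bold.}
  \label{fig:step}
\end{figure}

\begin{remark}
  The first step leads from the tetrahedron to the cube with two
  opposite vertices marked. So the example with $9$ vertices is a
  pyramid over a cube with two opposite base vertices cut off.
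\end{remark}

\subsection{Conclusions}

We can now put the two constructions together.

\begin{theorem}[Paffenholz and Werner \cite{PW}]\label{thm:main}
  If $k\in\{5,9,10,11\}$ or $k\ge13$, then some elementary \tstsfp\ has
  exactly $k$ vertices.
\end{theorem}

\begin{proof}
  Let $K$ be the set of vertex numbers of elementary \tstsfp{s} that
  have a tetrahedron as a facet. Lemma~\ref{lem:marked} provides marked
  polytopes with $4$, $8$, $10$, $12$ and $16$ vertices, so
  $5,9,11,13,17\in K$ by Proposition~\ref{prop:pyramid}. By
  Proposition~\ref{prop:five}, $K$ is closed under adding~$5$. Hence it
  contains $10$ and the five consecutive numbers $13,\dots,17$, and
  with them every $k\ge13$.
\end{proof}

\begin{corollary}\label{cor:ray}
  Every point of $\ell_1$ is a convex combination of flag vectors of
  $4$-polytopes.
\end{corollary}

\begin{proof}
  By Theorem~\ref{thm:main}, the point \eqref{eq:ray} is a flag vector
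  for $x=5$ and for arbitrarily large~$x$.
\end{proof}

The list in Theorem~\ref{thm:main} cannot be extended. A computer
enumeration by Brinkmann and Ziegler \cite[Thm.~2.1]{BZ} shows that no
\tstsfp\ has $6$, $7$ or $8$ vertices, and that one with $12$ vertices
has $39$ edges, whereas \eqref{eq:ray} would require~$38$. The same
enumeration shows that our examples with $9$ and $11$ vertices are
combinatorially equivalent to $P_9$ and $P_{11}$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{thebibliography}{9}

\bibitem{Bayer}
M.~M. Bayer, \emph{The extended $f$-vectors of $4$-polytopes},
J. Combin. Theory Ser. A \textbf{44} (1987), 141--151.

\bibitem{BB}
M.~M. Bayer and L.~J. Billera, \emph{Generalized Dehn--Sommerville
relations for polytopes, spheres and Eulerian partially ordered sets},
Invent. Math. \textbf{79} (1985), 143--157.

\bibitem{BZ}
P.~Brinkmann and G.~M. Ziegler, \emph{A flag vector of a $3$-sphere that
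is not the flag vector of a $4$-polytope}, Mathematika \textbf{63}
(2017), 260--271; arXiv:1506.08148.

\bibitem{NZ}
I.~Novik and H.~Zheng, \emph{The merging operation and
$(d-i)$-simplicial $i$-simple $d$-polytopes}, Combinatorial Theory
\textbf{4} (2024); arXiv:2305.01829.

\bibitem{PW}
A.~Paffenholz and A.~Werner, \emph{Constructions for $4$-polytopes and
the cone of flag vectors}, Algebraic and Geometric Combinatorics,
Contemp. Math., vol.~423, Amer. Math. Soc., Providence, RI, 2006,
pp.~283--303; arXiv:math/0511751.

\bibitem{PZ}
A.~Paffenholz and G.~M. Ziegler, \emph{The $E_t$-construction for
lattices, spheres and polytopes}, Discrete Comput. Geom. \textbf{32}
(2004), 601--621; arXiv:math/0304492.

\bibitem{Steinitz}
E.~Steinitz, \emph{\"Uber die Eulerschen Polyederrelationen},
Arch. Math. Phys. \textbf{11} (1906), 86--88.

\bibitem{Ziegler}
G.~M. Ziegler, \emph{Lectures on Polytopes}, Graduate Texts in
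Mathematics, vol.~152, Springer, New York, 1995.

\end{thebibliography}

\end{document}
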